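\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\de}{\,\mathrm d}
\newcommand{\m}{\mathfrak m}
\newcommand{\sE}{\mathsf E}
\newcommand{\sN}{\mathsf N}
\newcommand{\sM}{\mathsf M}
\newcommand{\sG}{\mathsf G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
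\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Stability of Hardy-Sobolev-Maz'ya inequalities]{Gradient stability for a class of Hardy-Sobolev-Maz'ya inequalities: all codimensions and the optimal order of the constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $L^p$ Hardy-Sobolev-Maz'ya inequality with weight $|y|^{-1}$ on $\R^k\times\R^{n-k}$. For all $1<p<n$ and $2\le k\le n$, we prove that the relative deficit is at least $c_p/n$ times the $\max\{2,p\}$-th power of the gradient distance to the extremals, where $c_p>0$ depends only on $p$. The exponent and the order $1/n$ are optimal for every $k$. Dai, Fu and Zhang obtained this exponent for $3\le k\le n-1$, with an ineffective constant $c(n,p,k)$. For $k=2$ and $p\ne2$ the extremals themselves were unknown. We determine them, which settles the remaining case of a conjecture of Alvino, Ferone and Trombetti. The method also gives the constant $c_p/n$ for the Sobolev trace inequality.
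\end{abstract}
\maketitle

\section{Introduction}
Let $1<p<n$ and $2\le k\le n$. Write $x=(y,z)\in\R^k\times\R^{n-k}$ and $q=p_1^*=\frac{p(n-1)}{n-p}$. This paper concerns the Hardy-Sobolev-Maz'ya inequality \cite{BT}
\begin{equation}\label{hsm}
S\Bigl(\int_{\R^n}|y|^{-1}|u|^q\de x\Bigr)^{1/q}\le\|Du\|_{L^p(\R^n)},\qquad u\in D^{1,p}(\R^n),
\end{equation}
where $S=S(n,p,k)$ is the best constant. This is the full range of $k$, since $|y|^{-1}$ is not locally integrable when $k=1$.

\subsection{Background and stability for the Sobolev inequality}
Brezis and Lieb \cite{BL} asked whether a function that nearly attains the Sobolev constant must be quantitatively close to an extremal. Bianchi and Egnell \cite{BE} proved this for $p=2$. For other $p$, the estimates of \cite{CFMP,FN,Ne} led to the theorem of Figalli and Zhang \cite{FZ}, in which the deficit controls the gradient distance raised to the optimal power $\max\{2,p\}$.

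The constants in \cite{BE,FZ} come from compactness. Dolbeault, Esteban, Figalli, Frank and Loss \cite{DEFFL} showed for $p=2$ that the best stability constant has order $1/n$. Zhou and Zou \cite{ZZ} recently extended this to every $p>1$. For the Sobolev trace inequality, whose extremals are not radial, Ma, Zhang and Zhou \cite{MZZ} obtained the exponent $\max\{2,p\}$, again by compactness.

\subsection{Main results on stability for the Hardy-Sobolev-Maz'ya inequalities}
Put
\begin{equation}\label{bubble}
v_{\lambda,z'}(x)=\lambda^{\frac{n-p}p}\bigl[(1+\lambda|y|)^2+|\lambda z-z'|^2\bigr]^{-\frac{n-p}{2(p-1)}},\qquad v=v_{1,0},
\end{equation}
and $\cM=\{b\,v_{\lambda,z'}:b\ne0,\ \lambda>0,\ z'\in\R^{n-k}\}$. Alvino, Ferone and Trombetti \cite{AFT} conjectured that these functions are extremal in \eqref{hsm}. The case $p=2$ is settled in \cite{FMS}, and the radial case $k=n$ is classical. Lin and Ma \cite{LM} proved the conjecture for $3\le k\le n-1$. Their a priori estimates do not reach $k=2$, which they left open. The following theorem includes that case.

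\begin{theorem}\label{thm:ext}
Let $1<p<n$ and $2\le k\le n$. A nonzero function attains equality in \eqref{hsm} if and only if it belongs to $\cM$.
\end{theorem}

For $u\in D^{1,p}(\R^n)\setminus\{0\}$ define
\[
\delta(u)=\frac{\|Du\|_{L^p(\R^n)}}{\|u\|_{L^q(\R^n;|y|^{-1})}}-S,\qquad
\dist(u)=\inf_{V\in\cM}\frac{\|D(u-V)\|_{L^p(\R^n)}}{\|Du\|_{L^p(\R^n)}},\qquad\gamma=\max\{2,p\}.
\]
Building on \cite{LM}, Dai, Fu and Zhang \cite{DFZ} proved that $\delta(u)\ge c(n,p,k)\dist(u)^\gamma$ when $n\ge4$ and $3\le k\le n-1$. Their proof gives no lower bound for $c(n,p,k)$, and they point out that $k=2$ is open. Our main result removes the restriction on $k$ and finds the size of the constant.

\begin{theorem}\label{thm:main}
For every $p>1$ there is $c_p>0$ such that, for all integers $n>p$ and $2\le k\le n$,
\begin{equation}\label{main}
\frac{\delta(u)}{S}\ge\frac{c_p}{n}\,\dist(u)^{\gamma}\qquad\text{for all }u\in D^{1,p}(\R^n)\setminus\{0\}.
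\end{equation}
For each such $n$ and $k$, the exponent $\gamma$ cannot be lowered, and $c_p/n$ cannot be replaced by a number larger than $8/n$.
\end{theorem}

The constant $c_p$ can be computed by following the proof, though we do not do so.

\begin{remark}\label{rem:sharp}
The optimality statements follow from the usual test functions (compare \cite{FZ,DFZ,ZZ}). Fix $0<t\le1$, put $u_\lambda=v+t\,v_{\lambda,0}$, and let $\lambda\to\infty$. By the Brezis-Lieb lemma,
\[
\delta(u_\lambda)/S\to(1+t^p)^{1/p}(1+t^q)^{-1/q}-1 .
\]
A sequence in $\cM$ with bounded energy cannot stay at the scales of both summands. Along a subsequence, its gradients tend to zero a.e., either in the original variables or after undoing the dilation of $v_{\lambda,0}$. Fatou's lemma gives $\liminf\dist(u_\lambda)\ge t(1+t^p)^{-1/p}$. Letting $t\to0$ excludes exponents below $p$. Taking $t=1$ bounds the constant by $2^{\gamma/p}\bigl(2^{\frac{p-1}{p(n-1)}}-1\bigr)\le8/n$.

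Finally, a nonzero $\varphi\in C_c^\infty(\{y\ne0\})$ is not tangent to $\cM$ at $v$. Hence $\dist(v+t\varphi)$ has order $t$, while $\delta(v+t\varphi)=O(t^2)$. This excludes exponents below $2$.
\end{remark}

Most of the proof treats $k$ as a real parameter. Letting $k\downarrow1$ improves the constant in \cite{MZZ}.

\begin{corollary}\label{cor:trace}
Let $1<p<n$, let $S_T$ be the best constant in the inequality $S_T\|u\|_{L^q(\partial\R^n_+)}\le\|Du\|_{L^p(\R^n_+)}$, and let $\cM_T$ be the family $\cM$ with $k=1$, restricted to $\R^n_+=\{y>0\}$. Then every $u\in D^{1,p}(\R^n_+)$ with nonzero trace satisfies
\[
\frac{\|Du\|_{L^p(\R^n_+)}}{S_T\|u\|_{L^q(\partial\R^n_+)}}-1\ge\frac{c_p}n\inf_{V\in\cM_T}\Bigl(\frac{\|D(u-V)\|_{L^p(\R^n_+)}}{\|Du\|_{L^p(\R^n_+)}}\Bigr)^\gamma .
\]
\end{corollary}

\begin{remark}
We do not treat the weights $|y|^{-s}$ with $s\ne1$. For $p\ne2$ and $k<n$ no formula for their extremals is known, whereas our arguments use \eqref{bubble} throughout.
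\end{remark}

\subsection{Main ideas of the proof}
We follow the plan of \cite{DEFFL,ZZ}: prove a local estimate with uniform constants by splitting a perturbation according to its size, and then deform a general function until the local estimate applies. The ground state representation and the choice of the nearest extremal are as in \cite{FZ,ZZ}. The spectral and global arguments of \cite{DEFFL,ZZ} rely on radial symmetry, and we replace them as follows.
\begin{itemize}
\item A quantitative Hardy-Littlewood inequality reduces the problem to a half-space with a power weight. There the sharp inequality follows from the transport method of \cite{CNV}, in the forms used for traces in \cite{Na,MN} and for weights in \cite{Ng}.
\item The deformation is one step of the minimizing movement scheme \cite{JKO,Ag}, with a shifted cost and a variable step size. Decrease of Fisher-type functionals along such steps is known in other settings \cite{CS,CC}.
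\item The spectral gap comes from a Bochner identity of the kind underlying Hilbert's proof of the Brunn-Minkowski inequality (see \cite{KM,SvH}), together with a Korn-type estimate. A related nonlinear identity is the main tool of \cite{LM}.
\item In logarithmic polar coordinates the relevant measure is log-concave on a convex part of a cylinder. Semigroup smoothing, as in \cite{Le}, then turns the linear gap into a nonlinear one, for all $p$ and $n$ at once.
\end{itemize}

\subsection{Structure of the paper}
Section \ref{sec:tr} contains the sharp inequality on the half-space and the deformation. Section \ref{sec:gap} proves the linear and nonlinear spectral gaps, and Section \ref{sec:proof} proves the main results. Appendix \ref{app:tr} gives a transport inequality, and Appendix \ref{app:ineq} lists standard estimates.

\medskip\noindent\textbf{Notation.} We write $p'=\frac p{p-1}$ and $p^*=\frac{np}{n-p}$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $p$, and $f\sim g$ means $cg\le f\le Cg$. The norms of $L^2(\mu)$ and $L^2(\nu)$ are written $\|\cdot\|_\mu$ and $\|\cdot\|_\nu$.

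\section{Transport Results}\label{sec:tr}

\subsection{A weighted half-space}
Fix an integer $d\ge1$ and a real number $a>0$, and put $n=d+a$. Points of $\Omega=(0,\infty)\times\R^{d-1}$ are written $x=(r,z)$. Set
\[
e=(1,0),\qquad \mathrm d\m=r^a\de x,\qquad\dv_\m X=\dv X+aX_r/r .
\]
Let $\cD$ be the completion of $C_c^\infty(\overline\Omega)$ in the norm $\|Du\|_{L^p(\m)}$. If $a=k-1$ and $d=n-k+1$, then $\cD$ is the space of functions in $D^{1,p}(\R^n)$ that are radial in $y$. With $\beta=\frac{n-p}{p-1}$ and $\eps=q-p$ we have
\[
\eps\beta=p,\qquad q\beta=n+\beta=p'(n-1),\qquad(q-1)p'=p^*,\qquad q=p^*(1-1/n).
\]
We assume $n\ge\lfloor p\rfloor+1$, so that $\beta\sim n$, $\eps\sim1/n$ and $q\le C$. The identities of this subsection and Proposition \ref{prop:sharp} need only $1<p<n$.

Put $R=|x+e|$, $\theta=(x+e)/R$ and $\Gamma f=\beta^{-1}R\,Df$. Then $v=R^{-\beta}$ and $|Dv|^p=\beta^pv^q$. Define
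\[
Z=\int v^q\de\m,\qquad\mathrm d\mu=Z^{-1}v^q\de\m,\qquad\mathrm d\nu=\frac a{\beta r}\de\mu .
\]
Let $W^{1,s}(\mu)$ be the space of $f\in W^{1,s}_{\rm loc}(\Omega)$ with $f,\Gamma f\in L^s(\mu)$. Cutting off at infinity, shifting in $r$ and mollifying shows that $C_c^\infty(\overline\Omega)$ is dense in it for $1\le s<\infty$. Since $\dv_\m(v^q(x+e))=(a/r-\beta)v^q$,
\begin{equation}\label{ibp}
\int f\de\nu=\int(f-\theta\cdot\Gamma f)\de\mu,\qquad f\in W^{1,1}(\mu).
\end{equation}
In particular, both $\mu$ and $\nu$ are probability measures. For $u=vF$ define
\begin{gather*}
\sE(u)=\frac1{\beta^pZ}\int|Du|^p\de\m=\int|F\theta-\Gamma F|^p\de\mu,\qquad \sM(u)=\frac{\int|u|^{p^*}\de\m}{\int v^{p^*}\de\m},\\
\sN(u)=\frac a{\beta Z}\int\frac{|u|^q}r\de\m=-\frac1{\beta Z}\int\partial_r|u|^q\de\m=\int|F|^q\de\nu .
\end{gather*}
All three equal $1$ at $v$. Taking $f=|F|^p$ in \eqref{ibp} gives $\|F\|_{L^p(\mu)}\le p'\sE(vF)^{1/p}$, so $\cD=v\,W^{1,p}(\mu)$.

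We measure the deficit and the distance to the extremals by
\[
\Delta(u)=\frac{\sE(u)}{\sN(u)^{p/q}}-1,\qquad H(u)=1-\sup_{V=\pm v_{\lambda,z'}}\frac{\langle u,V\rangle}{\sN(u)^{1/q}},\qquad
\langle u,V\rangle=\frac a{\beta Z}\int\frac{u|V|^{q-2}V}r\de\m .
\]
Both $\Delta$ and $H$ are invariant under multiplication by constants, dilations and translations in $z$. By H\"older's inequality, $0\le H\le1$, and $H$ is continuous for the norm $\sN^{1/q}$ away from $0$. When $(\lambda,z')$ leaves every compact set, $v_{\lambda,z'}\to0$ pointwise in $\Omega$, so $\langle u,v_{\lambda,z'}\rangle\to0$. Hence the supremum is attained if $H(u)<1$.

\subsection{The sharp inequality}
\begin{proposition}\label{prop:sharp}
If $u\in\cD$ and $\sM(u)=1$, then
\begin{equation}\label{sharp}
\sE(u)^{1/p}\ge1+\frac{\sN(u)-1}q\ge\sN(u)^{1/q}.
\end{equation}
Consequently $\Delta\ge0$ on $\cD\setminus\{0\}$.
\end{proposition}
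\begin{proof}
By density, take $u\ge0$ Lipschitz with compact support. Let $T$ be a map as in Lemma \ref{lem:transport} from $u^{p^*}\m$ to $v^{p^*}\m$. Then $\int|T+e|^{p'}u^{p^*}\de\m=\int R^{p'}v^{p^*}\de\m=Z$. That lemma and H\"older's inequality give
\[
nZ+\beta Z\sN(u)\le-\int(T+e)\cdot D(u^q)\de\m\le q\|Du\|_{L^p(\m)}Z^{1/p'}=q\beta Z\,\sE(u)^{1/p}.
\]
Divide by $q\beta Z=(n+\beta)Z$. The second inequality in \eqref{sharp} is the concavity of $s^{1/q}$.
\end{proof}

The deformation below controls $\sG(u)=\sE(u)-1-\frac pq(\sN(u)-1)$, which we compare with $\Delta$.

\begin{lemma}\label{lem:compare}
Let $\sM(u)=1$. Then $\sG(u)\ge0$. If $\Delta(u)\le1$, then $\sG(u)\le C\Delta(u)$. If $\sG(u)\le c$, then $\sN(u)\ge\frac12$ and $\Delta(u)\le C\sG(u)$.
\end{lemma}
\begin{proof}
We have $\Delta\,\sN^{p/q}=\sG+\bigl[1+\frac pq(\sN-1)-\sN^{p/q}\bigr]$, and the bracket is nonnegative. If $\Delta\le1$, then \eqref{sharp} gives $\sN/q\le2\sN^{1/q}$. Hence $\sN\le C$ and $\sG\le C\Delta$.

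Also by \eqref{sharp}, $\sG\ge(1+s)^p-1-ps\ge0$ with $s=(\sN-1)/q$. If $\sG\le c$, it follows that $(\sN-1)^2\le C\sG\le\frac14$. The bracket is then at most $C(\sN-1)^2\le C\sG$.
\end{proof}

\subsection{A path to the extremal}
\begin{proposition}\label{prop:path}
Let $u\ge0$ be Lipschitz with compact support in $\overline\Omega$, let $\sM(u)=1$, and let $\kappa>0$. There are nonnegative functions $u_t\in\cD$, $0\le t\le1$, continuous in $t$ for the norm $\sN^{1/q}$, such that
\[
u_1=u,\qquad\sN(u_0-v)\le\kappa,\qquad\sM(u_t)=1,\qquad\sG(u_t)\le\sG(u)+\kappa .
\]
\end{proposition}
\begin{proof}
In this proof constants may also depend on $u$, $d$, $a$ and a small parameter $\varsigma>0$. Let $\rho=u^{p^*}\m$, and let $W=u^{-p^*/n}$ on $\{u>0\}$, so that $u^{p^*}=W^{-n}$ and $u^q=W^{1-n}$. For $0\le t<1$ put
\[
\ell(\eta)=(\varsigma^2+|\eta|^2)^{p'/2},\quad L(\eta)=\ell(\eta+e),\quad\eta_t=\frac{x'-tx}{1-t},\quad L_t(x,x')=(1-t)L(\eta_t).
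\]

\emph{Step 1: construction.} We construct a function $W_t$ on $\overline\Omega$ and a coupling $\pi_t$ of $\rho$ and $W_t^{-n}\m$ with two properties. First, uniformly for $t$ in compact subsets of $[0,1)$,
\begin{equation}\label{growth}
W_t(x')\sim(1+|x'|)^{p'},\qquad|DW_t(x')|\le C(1+|x'|)^{p'-1}.
\end{equation}
Second,
\begin{equation}\label{max}
x'\text{ maximizes }W_t-L_t(x,\cdot)\text{ on }\overline\Omega\qquad\text{whenever }(x,x')\in\supp\pi_t .
\end{equation}

Let $t>0$. Replace $\rho$ for the moment by a finite sum $\sum m_i\delta_{x_i}$ with the same mass, where $m_i>0$ and the points $x_i\in\supp u$ are distinct. Put $W^b=\min_i(L_t(x_i,\cdot)+b_i)$, and let $U_i$ be the set where the $i$-th term is smallest. By strict convexity of $L$, these sets overlap in null sets. Minimize
\[
\sum m_ib_i+\frac1{n-1}\int(W^b)^{1-n}\de\m\qquad\text{subject to }b_i\ge-\min_{\overline\Omega}L_t(x_i,\cdot).
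\]
This function is coercive and lower semicontinuous. It is finite for large $b_i$, because $p'(n-1)>n$. So a minimizer exists. Increasing $b_i$ and using Fatou's lemma gives $\int_{U_i}(W^b)^{-n}\de\m\le m_i$.

The function $W^b$ satisfies the gradient bound in \eqref{growth}, and $W^b\ge c|x'|^{p'}-C$. For $x_0\in\overline\Omega$ we have $\m(B(x_0,s)\cap\Omega)\ge cs^n$. Thus a small value $W^b(x_0)$ would force $\int(W^b)^{-n}\de\m\ge c\log(1/W^b(x_0))-C$. It follows that $W^b\ge c(1+|x'|)^{p'}$. The minimizer is therefore interior, and $\int_{U_i}(W^b)^{-n}\de\m=m_i$ for all $i$. This gives $\min b_i\le C$, since otherwise the total mass would be too small. So \eqref{growth} holds, and \eqref{max} holds for the coupling that sends $x_i$ to $U_i$.

The constants do not depend on the discretization. Let the discrete measures converge weakly to $\rho$. The Arzel\`a-Ascoli theorem and tightness give $W_t$ and $\pi_t$, and \eqref{max} passes to the limit. For $t=0$, take $W_0=L+b$ with $b$ fixed by the mass (the construction above with one atom), and let $\pi_0$ be any coupling.

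Define $u_t=W_t^{-n/p^*}$. Then $\sM(u_t)=1$, and $u_t\in\cD$ by \eqref{growth}. As $\varsigma\to0$ we have $b\to0$ and $u_0\to v$ in $\cD$. So the assertions about $u_0$ hold for small $\varsigma$.

\emph{Step 2: energy.} Let $0<t<1$, and let $L^*(\zeta)=\ell^*(\zeta)-\zeta\cdot e$ be the Legendre transform of $L$. Define
\[
J(u)=\int L^*(DW)\,u^{p^*}\de\m,\qquad P(u)=\frac n{n-1}\int u^q\de\m=\int x\cdot DW\,u^{p^*}\de\m,
\]
and similarly for $u_t$. By \eqref{max}, $\pi_t$ is optimal for the cost $L_t$, and $DW_t(x')=DL(\eta_t)$ holds $\pi_t$-a.e. Lemma \ref{lem:transport}, applied in both directions, gives
\[
\int DW(x)\cdot x'\de\pi_t\ge P(u_t),\qquad\int DW_t(x')\cdot x\de\pi_t\ge P(u).
\]
Now $L^*(DW_t(x'))=DW_t(x')\cdot\eta_t-L(\eta_t)$, while $L^*(DW(x))\ge DW(x)\cdot\eta_t-L(\eta_t)$. Integrating against $\pi_t$, we obtain
\begin{equation}\label{mono}
J(u_t)\le\frac{P(u_t)-tP(u)}{1-t}-\int L(\eta_t)\de\pi_t\le J(u).
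\end{equation}
For $\varsigma=0$ we would have $\ell^*(\zeta)=\ell_0^*(\zeta):=\frac1{p-1}|\zeta/p'|^p$ and $J=\frac Z{p-1}(\sE-\frac pq\sN)$. For $\varsigma\to0$ we have $(1-o(1))\ell_0^*-o(1)\le\ell^*\le\ell_0^*$. Hence, uniformly in $t$,
\[
(1-o(1))\sE(u_t)-\tfrac pq\sN(u_t)\le\sE(u)-\tfrac pq\sN(u)+o(1).
\]
Since $\sN(u_t)\le q\sE(u_t)^{1/p}$ by \eqref{sharp}, $\sE(u_t)$ is bounded uniformly in $t$ and small $\varsigma$. So $\sG(u_t)\le\sG(u)+\kappa$ if $\varsigma$ is small. We fix such a $\varsigma$.

\emph{Step 3: continuity.} For $s,t\in[0,1)$, \eqref{max} gives $\int(W_t(x')-L_t)\de\pi_t\ge\int(W_t(x')-L_t)\de\pi_s$. Adding the same inequality with $s$ and $t$ exchanged, we get
\[
\int(W_t-W_s)(W_s^{-n}-W_t^{-n})\de\m\le\int(L_t-L_s)\de(\pi_s-\pi_t).
\]
By \eqref{growth}, the right side tends to $0$ as $s\to t$.

For the endpoint $t=1$, compare $x'$ with $x$ in \eqref{max} and integrate:
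\[
\int(W_tu^{p^*}-W_t^{1-n})\de\m\le(1-t)\Bigl(\int L\de\rho-\int L(\eta_t)\de\pi_t\Bigr).
\]
Adding $1-t$ times the second inequality of \eqref{mono} yields
\[
\int\Bigl(W_tu^{p^*}+\frac{W_t^{1-n}}{n-1}-\frac{n\,u^q}{n-1}\Bigr)\de\m\le(1-t)\Bigl(J(u)+\int L\de\rho-P(u)\Bigr).
\]
By Young's inequality this integrand is nonnegative, and it can tend to zero only if $W_t^{-n}\to u^{p^*}$.

In both cases the densities $u_t^{p^*}$ converge a.e. along subsequences, and their mass is constant. Hence $t\mapsto u_t$ is continuous in $L^{p^*}(\m)$ on $[0,1]$. Finally, $\beta Z\sN(f)\le q\|Df\|_{L^p(\m)}\|f\|_{L^{p^*}(\m)}^{q-1}$, and $\sE(u_t)$ is bounded. This gives continuity for the norm $\sN^{1/q}$.
\end{proof}

\section{Spectral Gaps}\label{sec:gap}
For $t\ge0$ and $F\ge0$ put
\[
\Phi(t,\eta)=|t\theta-\eta|^p-t^p+pt^{p-1}\theta\cdot\eta,\qquad\cE(F)=\int\Phi(F,\Gamma F)\de\mu .
\]
By \eqref{ibp}, $\cE(F)=\sE(vF)-\int F^p\de\nu$. So Proposition \ref{prop:sharp} says that
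\begin{equation}\label{picone}
\cE(F)\ge\|F\|_{L^q(\nu)}^p-\|F\|_{L^p(\nu)}^p,\qquad0\le F\in W^{1,p}(\mu).
\end{equation}
Let $A=I+(p-2)\theta\otimes\theta$. Then $\Phi(1,\eta)=\frac p2A\eta\cdot\eta+O(|\eta|^3)$, and the linearized form is
\[
\cQ(\varphi,\psi)=\int A\Gamma\varphi\cdot\Gamma\psi\de\mu,\qquad\cQ(\psi)=\cQ(\psi,\psi).
\]
The derivatives of $v_{\lambda,z'}$ with respect to the parameters at $(1,0)$, divided by $v$, span
\[
\cK=\{g_b=b\cdot\theta/R-b_r/p:b\in\R^d\}.
\]
Let $\Pi$ be the orthogonal projection of $L^2(\nu)$ onto $\R\oplus\cK$. We exhaust $\Omega$ by the sets $\Omega_j=\{R+1/r<j\}$. For large $j$ they are smooth, convex and relatively compact in $\Omega$.

\subsection{The linearized operator}
\begin{theorem}\label{thm:gap}
There is $c_0=c_0(p)>0$ such that, for all $\psi\in W^{1,2}(\mu)$ and $g\in\cK$,
\begin{equation}\label{gap}
\cQ(g,\psi)=\eps\int g\psi\de\nu,\qquad\cQ(\psi)\ge(1+c_0)\,\eps\,\|\psi-\Pi\psi\|_\nu^2 .
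\end{equation}
\end{theorem}

We first need some rough Poincar\'e and Hardy inequalities.

\begin{lemma}\label{lem:poinc}
If $f\in W^{1,2}(\mu)$, then
\begin{equation}\label{P1}
\cQ(f)\ge\eps\operatorname{Var}_\nu f,\qquad\inf_{b\in\R}\int(f-b)^2\de\mu\le\frac Cn\int R^2|Df|^2\de\mu .
\end{equation}
If $f/R$ and $Df$ belong to $L^2(\mu)$, then
\begin{equation}\label{P2}
\inf_{b\in\R}\int\frac{(f-b)^2}{R^2}\de\mu\le\frac Cn\int|Df|^2\de\mu,\qquad\int\frac{f^2}{R^2}\de\mu\le\frac Cn\int\Bigl(|Df|^2+a\frac{f^2}{r^2}\Bigr)\de\mu .
\end{equation}
\end{lemma}
\begin{proof}
For $f\in C_c^\infty(\overline\Omega)$, expanding \eqref{picone} at $F=1+tf$ gives the first inequality, and density extends it. Since $A\le pI$, it implies $\operatorname{Var}_\nu f\le\beta\|\Gamma f\|_\mu^2$. Applying \eqref{ibp} to $(f-b)^2$ gives $\|f-b\|_\mu^2\le2\|f-b\|_\nu^2+4\|\Gamma f\|_\mu^2$. So the second inequality in \eqref{P1} holds with constant $2/\beta+4/\beta^2$.

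Now replace $p$ by the exponent $\tilde p\in(1,p)$ with $\frac{n-\tilde p}{\tilde p-1}=\beta+2$. Then $\mu$ becomes a multiple of $R^{-2}\mu$, and the inequality just proved becomes the first one in \eqref{P2}. For $\tilde p$, the identity \eqref{ibp} applied to $f^2$ reads
\[
(\beta+2)\int\frac{f^2}{R^2}\de\mu=a\int\frac{f^2}{R^2r}\de\mu+2\int\frac fR\,\theta\cdot Df\de\mu .
\]
The Cauchy-Schwarz inequality, with $R\ge1$ and $a\le n$, gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
\emph{(1) A second quadratic form.} Let $w=R^{p'}$. Then $\mu$ is a multiple of $w^{1-n}\m$, and $D^2w=p'wR^{-2}A^{-1}$. To $\psi$ we associate
\[
X=(D^2w)^{-1}D(w\psi)=\frac R{p'}A(\beta\Gamma\psi+p'\psi\theta),\qquad h=\frac{X\cdot Dw}w-\psi,
\]
and the form
\[
\cB(\psi)=\int\frac{D^2w\,X\cdot X}w\de\mu\sim\int\frac{|X|^2}{R^2}\de\mu .
\]
Expanding $\cB$ and using $2\int\psi\,\theta\cdot\Gamma\psi\de\mu=\|\psi\|_\mu^2-\|\psi\|_\nu^2$ gives
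\begin{equation}\label{BQ}
\cB(\psi)-n\|\psi\|_\mu^2=\frac{\beta^2}{p'}\bigl(\cQ(\psi)-\eps\|\psi\|_\nu^2\bigr).
\end{equation}
The form $\cB$ is closed on $W^{1,2}(\mu)$. Its nonnegative self-adjoint operator on $L^2(\mu)$ acts by
\[
\cL\psi=-w^n\dv_\m(w^{-n}X)=n\psi-\omega,\qquad\omega:=\dv_\m X-nh .
\]
The functions in $\cK$ are exactly $\psi=X\cdot Dw/w-\lambda$ with $X=\lambda x+b$, $\lambda\in\R$ and $b_r=0$. For these, the associated field is this $X$, and $h=\lambda$, $\omega=0$. Thus $\cL g=ng$ on $\cK$. Polarizing \eqref{BQ} gives the identity in \eqref{gap}.

\emph{(2) A Bochner identity.} For smooth $\psi$ put
\[
Y=DX-hI,\qquad Y_0=X_r/r-h,\qquad\text{so that}\quad\omega=\tr Y+aY_0 .
\]
Differentiating $D^2w\,X=D(w\psi)$ shows that $D^2w\,Y$ is symmetric. The eigenvalues of $D^2w$ have ratios bounded in terms of $p$, so $\tr(Y^2)\ge c|Y|^2$ for the Hilbert-Schmidt norm. Differentiating $wh=X\cdot Dw-w\psi$ gives
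\begin{equation}\label{Dh}
w\,Dh=Y^TDw,\qquad\text{hence}\quad R|Dh|\le p'|Y| .
\end{equation}
For any vector field $X$,
\[
\dv_\m\bigl((\dv_\m X)X-DX\,X\bigr)=(\dv_\m X)^2-\tr(DX)^2-a(X_r/r)^2 ,
\]
where $\tr(DX)^2$ is the trace of the square. Therefore
\[
\dv_\m(\omega X-YX)=\omega^2-\tr(Y^2)-aY_0^2+(n-1)(h\omega-X\cdot Dh).
\]
By \eqref{Dh}, $w^{-1}Dw\cdot(\omega X-YX)=\omega(h+\psi)-X\cdot Dh$. Combining the last two identities,
\begin{equation}\label{bochner}
\dv_\m\bigl(w^{1-n}(\omega X-YX)\bigr)=w^{1-n}\bigl(\omega^2-(n-1)\omega\psi-\tr(Y^2)-aY_0^2\bigr).
\end{equation}

Let $\psi=(1+\cL)^{-1}\phi$ with $\phi\in C_c^\infty(\Omega)$. Such functions form a core for $\cL$. Let $\psi_j$ solve the same equation on $\Omega_j$ with the natural boundary condition, which says that its field $X_j$ is tangent to $\partial\Omega_j$. Then $\psi_j$ is smooth up to the boundary. The outward flux in \eqref{bochner} is $w^{1-n}\mathrm{II}(X_j,X_j)$, where $\mathrm{II}$ is the second fundamental form. It is nonnegative by convexity.

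By the energy bound and interior regularity, $\psi_j\to\psi$ in $C^\infty_{\rm loc}(\Omega)$. The energies $\int\phi\psi_j\de\mu$ converge to that of $\psi$, so $\psi_j\mathbf 1_{\Omega_j}\to\psi$ in $L^2(\mu)$. Since $\omega=(n-\cL)\psi$ and $\cL\psi_j=\phi-\psi_j$, Fatou's lemma gives
\begin{equation}\label{reilly}
\mathcal I:=\int(|Y|^2+aY_0^2)\de\mu\le C\int(\cL-n)\psi\,(\cL-1)\psi\de\mu .
\end{equation}

\emph{(3) A Korn-type estimate.} By \eqref{Dh} and \eqref{P1}, there is $\lambda\in\R$ with $n\|h-\lambda\|_\mu^2\le C\mathcal I$. The field $\tilde X=X-\lambda x$ then satisfies
\[
\int\bigl(|D\tilde X|^2+a\tilde X_r^2/r^2\bigr)\de\mu\le2\mathcal I+2n\|h-\lambda\|_\mu^2\le C\mathcal I .
\]
Apply the first inequality of \eqref{P2} to the $z$-components of $\tilde X$, and the second to $\tilde X_r$. This gives $b$ with $b_r=0$ and $\int|X-\lambda x-b|^2R^{-2}\de\mu\le C\mathcal I/n$. By part (1),
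\begin{equation}\label{korn}
n\inf_{g\in\cK}\cB(\psi-g)\le C\mathcal I .
\end{equation}

\emph{(4) The gap.} By \eqref{reilly} and \eqref{korn}, every point $\alpha$ of the spectrum of $\cL$ on $\cK^\perp\subset L^2(\mu)$ satisfies $n\alpha\le C(\alpha-n)(\alpha-1)$. So either $\alpha\le1$ or $\alpha\ge(1+c)n$. By \eqref{BQ} and \eqref{P1}, the spectral subspace of $[0,1]$ has dimension at most one. Hence there is a subspace $\mathcal V\subset W^{1,2}(\mu)$ of codimension at most $d+1$ on which
\[
\cQ(\psi)-\eps\|\psi\|_\nu^2\ge c\,\eps\|\psi\|_\mu^2 .
\]
By \eqref{ibp} and Young's inequality, $\eps\|\psi\|_\nu^2\le C\eps\|\psi\|_\mu^2+\frac12\cQ(\psi)$. Together these give $\cQ(\psi)\ge(1+c_0)\eps\|\psi\|_\nu^2$ on $\mathcal V$.

Now let $\psi\ne0$ and $\Pi\psi=0$. By counting dimensions, $\mathcal V$ contains a nonzero function $t\psi+g$ with $g\in\R\oplus\cK$. The two summands are orthogonal both for $\cQ$ and in $L^2(\nu)$, and $\cQ(g)\le\eps\|g\|_\nu^2$. Hence $t\ne0$ and $\cQ(\psi)\ge(1+c_0)\eps\|\psi\|_\nu^2$. The general case follows from $\cQ(\psi)\ge\cQ(\psi-\Pi\psi)$.
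\end{proof}

\begin{lemma}\label{lem:mom}
Every $g\in\cK$ satisfies $\|g\|_{L^{4p'}(\nu)}\le C\|g\|_\nu$.
\end{lemma}
\begin{proof}
Taking $\psi=1$ in \eqref{gap} gives $\int g_e\de\nu=0$, so $\int R^{-1}\de\nu\ge1/p$. By \eqref{ibp}, $\int R^{-1}\de\nu=(1+1/\beta)\int R^{-1}\de\mu$. Hence $\int R^{-2}\de\mu\ge c$.

Let $\|g\|_\nu=1$. Since $|\Gamma g_b|=|b|/(\beta R)$, we get $\|\Gamma g\|_\infty^2\le C\cQ(g)=C\eps$. With $s=4p'$, taking $\psi=|g|^{s-2}g$ in \eqref{gap} gives $\int|g|^s\de\nu\le C\int|g|^{s-2}\de\mu$. Then \eqref{ibp} gives
\[
\int|g|^s\de\mu\le C\int(|g|^{s-2}+|g|^{s-1})\de\mu .
\]
As $g$ is bounded, H\"older's inequality yields $\int|g|^s\de\mu\le C$, and the lemma follows.
\end{proof}

\subsection{A nonlinear spectral inequality}
Define $\Lambda(t)=\frac pq(t^q-1)-(t^p-1)$. Since $\Lambda'(t)=pt^{p-1}(t^\eps-1)$,
\begin{equation}\label{Lam}
\Lambda(1+s)=\tfrac{p\eps}2s^2(1+O(|s|))\quad(|s|\le\tfrac12),\qquad0\le\Lambda\le\eps/q\quad\text{on }[0,1].
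\end{equation}

\begin{proposition}\label{prop:nl}
There are $\sigma\in(0,\frac12)$ and $c_1>0$, depending only on $p$, such that every $\varphi\in W^{1,p}(\mu)$ with $|\varphi|\le\sigma$ satisfies
\[
\cE(1+\varphi)-\int\Lambda(1+\varphi)\de\nu\ge c_1\cE(1+\varphi)+c_1\eps\|\varphi\|_\nu^2-C\eps\|\Pi\varphi\|_\nu^2 .
\]
\end{proposition}
\begin{proof}
We choose $\kappa\in(0,1)$ small, then $K\ge1$ large, then $\sigma$ small, all depending only on $p$.

\emph{Step 1: smoothing.} In the coordinates $(t,\theta)$ with $t=\log R$, the form $\cQ$ is the weighted Dirichlet form of the metric $\beta^2\bigl(\frac{\mathrm dt^2}{p-1}+\mathrm d\theta^2\bigr)$ on $\R\times\mathbb S^{d-1}$. This metric has nonnegative Ricci curvature. On the hemisphere $\{\theta_r>0\}$ the function $\log\theta_r$ is geodesically concave. So is $\xi=\log(1+r)=t+\log\theta_r$. The density of $\mu$ is a multiple of
\[
(\exp\xi-1)^a\exp\bigl((d-n-\beta)t\bigr),
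\]
which is therefore log-concave. Moreover $R+1/r=\exp t+(\exp\xi-1)^{-1}$ is geodesically convex, so $\partial\Omega_j$ is convex in this metric too.

Let $P_s$ be the Neumann semigroup on $\Omega_j$, and put $\psi_j=K\int_0^\infty\exp(-Ks)P_s\varphi\de s$. By Lemma \ref{lem:BE}, $|\psi_j|\le\sigma$ and $|\Gamma\psi_j|\le C\sqrt K\sigma$. A subsequence converges locally uniformly to a function $\psi$ with the same bounds. The resolvent equation passes to the limit for all test functions in $W^{1,1}(\mu)$. Testing with $\chi=\varphi-\psi$ gives
\[
\cQ(\psi,\chi)=K\|\chi\|_\mu^2 .
\]

\emph{Step 2: comparison of energies.} If $|t-1|$ and $|\zeta|$ are small enough in terms of $\kappa$ and $p$, then
\[
pA\zeta\cdot\eta\le(1+\kappa)\Phi(t,\eta)+\tfrac p2A\zeta\cdot\zeta\qquad\text{for all }\eta .
\]
Indeed, there is $\eta_0=\eta_0(\kappa,p)>0$ such that $\frac p2A\eta\cdot\eta\le(1+\kappa)\Phi(t,\eta)$ for $|\eta|\le\eta_0$. For $|\eta|\ge\eta_0$, Lemma \ref{lem:vec} gives $\Phi(t,\eta)\ge c\eta_0|\eta|$. Take $t=1+\varphi$, $\eta=\Gamma\varphi$ and $\zeta=\Gamma\psi$, and integrate. For small $\sigma$ we obtain
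\begin{equation}\label{sm1}
(1+\kappa)\cE(1+\varphi)\ge p\cQ(\varphi,\psi)-\tfrac p2\cQ(\psi)=\tfrac p2\cQ(\psi)+pK\|\chi\|_\mu^2 .
\end{equation}
Assume also $\sigma\le K^{-1/2}$, and recall that $|\chi|\le2\sigma$. Treating $|\Gamma\varphi|\le1$ and $|\Gamma\varphi|>1$ separately,
\[
|\chi||\Gamma\chi|\le CK^{1/2}\chi^2+CK^{-1/2}\bigl(\Phi(1+\varphi,\Gamma\varphi)+|\Gamma\psi|^2\bigr).
\]
By \eqref{ibp} and \eqref{sm1}, for large $K$,
\begin{equation}\label{sm2}
\|\chi\|_\nu^2\le\|\chi\|_\mu^2+2\int|\chi||\Gamma\chi|\de\mu\le CK^{-1/2}\cE(1+\varphi)\le\kappa\,\cE(1+\varphi).
\end{equation}

\emph{Step 3: conclusion.} Write $\varphi=(I-\Pi)\psi+(I-\Pi)\chi+\Pi\varphi$. Theorem \ref{thm:gap}, \eqref{sm1} and \eqref{sm2} give
\[
\sqrt{\tfrac{p\eps}2}\,\|\varphi\|_\nu\le\Bigl(\sqrt{\tfrac{1+\kappa}{1+c_0}}+C\sqrt\kappa\Bigr)\cE(1+\varphi)^{1/2}+C\sqrt\eps\,\|\Pi\varphi\|_\nu .
\]
Choose $\kappa$ so that the coefficient in parentheses is less than $1$. Squaring gives
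\[
\tfrac{p\eps}2\|\varphi\|_\nu^2\le(1-c)\cE(1+\varphi)+C\eps\|\Pi\varphi\|_\nu^2 .
\]
The proposition now follows from \eqref{Lam}, after decreasing $\sigma$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Put $\Psi(t)=t^q-1-q(t-1)$. For $t\ge0$ we have $\Psi(t)\sim(t-1)^2(1+t)^{q-2}$.

\subsection{Two preliminary lemmas}
\begin{lemma}[Local stability]\label{lem:local}
There is $H_0=H_0(p)>0$ such that $\Delta(u)\ge c\,\eps H(u)$ for every nonzero $u\in\cD$ with $u\ge0$ and $H(u)\le H_0$.
\end{lemma}
\begin{proof}
By the invariances, we may assume that $\sN(u)=1$ and that $v$ attains the supremum defining $H=H(u)$. Write $u=vF$. Differentiating in the parameters gives $\int Fg\de\nu=0$ for $g\in\cK$. Also
\[
H=\int(1-F)\de\nu=\frac1q\int\Psi(F)\de\nu,\qquad\Delta(u)=\cE(F)-\int\Lambda(F)\de\nu .
\]
Take $\sigma$ from Proposition \ref{prop:nl}. Let $\varphi$ be $F-1$ truncated to $[-\sigma,\sigma]$, and put
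\[
\Sigma=\{|F-1|>\sigma\},\qquad\Sigma'=\{|F-1|>\sigma/2\},\qquad\tau=\int_\Sigma(1+F^q)\de\nu .
\]
Then $H\sim\|\varphi\|_\nu^2+\tau$ and $\nu(\Sigma')\le CH$.

\emph{Step 1: the set $\Sigma$.} Let $G=(|\varphi|-\sigma/2)_+^2$, so that $G\le1$ and $|\Gamma G|\le2G^{1/2}|\Gamma\varphi|$. Lemma \ref{lem:vec} gives $\Phi(G,\Gamma G)\le C\Phi(1+\varphi,\Gamma\varphi)$. For $p\ge2$ this is immediate. For $p<2$, use
\[
\min\{G^{p-2}|\Gamma G|^2,|\Gamma G|^p\}\le C\min\{|\Gamma\varphi|^2,|\Gamma\varphi|^p\}.
\]
Since $G$ vanishes outside $\Sigma'$, \eqref{picone} and H\"older's inequality give
\begin{equation}\label{cap}
C\cE(1+\varphi)\ge\bigl(\nu(\Sigma')^{-\eps/q}-1\bigr)\int G^p\de\nu\ge c\,\eps\,\nu(\Sigma)\log\frac1{\nu(\Sigma')} .
\end{equation}

\emph{Step 2: large values.} Let $m\ge p$ be the exponent in Lemma \ref{lem:vec}, and let $\vartheta=p/m$. Now put
\[
G=\bigl(F^\vartheta-(1+\sigma)^\vartheta\bigr)_+^{1/\vartheta},\qquad\Sigma_+=\{F>1+\sigma\}.
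\]
On $\Sigma_+$, the ratio $\chi=G/F$ lies in $(0,1)$ and $\Gamma G=\chi^{1-\vartheta}\Gamma F$. Hence
\[
\Phi(G,\Gamma G)=\chi^p\,\Phi(F,\chi^{-\vartheta}\Gamma F)\le\Phi(F,\Gamma F).
\]
Since $\int G^q\de\nu\le\tau$, \eqref{picone} gives
\begin{equation}\label{tail}
\cE(F)-\cE(1+\varphi)\ge\cE(G)\ge\int(G^q-G^p)\de\nu+\frac\eps q\log\frac1\tau\int G^q\de\nu .
\end{equation}
On $\Sigma_+$ we have $F-G\le CF^{1-\vartheta}$, and for $0<s\le F$,
\[
(s^q-s^p)'=s^{q-1}\bigl(\eps+p(1-s^{-\eps})\bigr)\le\eps F^{q-1}(1+p\log F).
\]
It follows that $\Lambda(F)\le F^q-F^p\le G^q-G^p+C\eps F^q$ on $\Sigma_+$. Also $F^q\le C(1+G^q)$, so $\tau\le C\int G^q\de\nu+C\nu(\Sigma)$. If $H_0$ is small, then $\log(1/\tau)$ is large, and \eqref{tail} gives
\[
\cE(F)-\cE(1+\varphi)\ge\int_{\Sigma_+}\Lambda(F)\de\nu+\eps\tau-C\eps\,\nu(\Sigma).
\]
On $\Sigma\setminus\Sigma_+$ we have $\Lambda(F)\le\eps/q$ by \eqref{Lam}. Therefore
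\begin{equation}\label{split}
\Delta(u)\ge\cE(1+\varphi)-\int\Lambda(1+\varphi)\de\nu+\eps\tau-C\eps\,\nu(\Sigma).
\end{equation}

\emph{Step 3: orthogonality.} The function $f=F-1-\varphi$ vanishes outside $\Sigma$, and $\int|f|^q\de\nu\le\tau$. Hence $|\int\varphi\de\nu|\le H+\tau$. For $g\in\cK$ with $\|g\|_\nu=1$, Lemma \ref{lem:mom} and $q'\le p'$ give
\[
\Bigl|\int\varphi g\de\nu\Bigr|=\Bigl|\int fg\de\nu\Bigr|\le\tau^{1/q}\|g\|_{L^{4q'}(\nu)}\,\nu(\Sigma)^{3/(4q')}\le C\tau^{3/4}.
\]
So $\|\Pi\varphi\|_\nu^2\le CH^{3/2}$.

Apply Proposition \ref{prop:nl} in \eqref{split}. For small $H_0$, \eqref{cap} shows that $c_1\cE(1+\varphi)$ absorbs the term $C\eps\nu(\Sigma)$. Thus
\[
\Delta(u)\ge c\,\eps(\|\varphi\|_\nu^2+\tau)-C\eps H^{3/2}\ge c\,\eps H. \qedhere
\]
\end{proof}

\begin{lemma}[Stability on the half-space]\label{lem:global}
Every nonzero $u\in\cD$ with $u\ge0$ satisfies $\Delta(u)\ge c\,\eps H(u)$.
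\end{lemma}
\begin{proof}
By density, we may take $u$ Lipschitz with compact support and $\sM(u)=1$. By Lemma \ref{lem:local} we may assume $H(u)>H_0$. Since $\eps H\le C$, we may also assume that $\Delta(u)$ is below a small constant depending on $p$.

Take the path of Proposition \ref{prop:path} with $\kappa$ small. By Lemma \ref{lem:compare}, $\sN(u_t)\ge\frac12$ and $\Delta(u_t)\le C(\Delta(u)+\kappa)$ for all $t$. The function $H(u_t)$ is continuous, with $H(u_0)<H_0<H(u_1)$. So $H(u_t)=H_0$ for some $t$, and Lemma \ref{lem:local} gives $c\eps H_0\le C(\Delta(u)+\kappa)$. Let $\kappa\to0$, and use $H(u)\le1$.
\end{proof}

\subsection{Proof of the main results}
Let $a=k-1$ and $d=n-k+1$. We define $\sE$, $\sN$, $\nu$, $\langle\cdot,\cdot\rangle$, $\Delta$ and $H$ on $\R^n$ by the same formulas, with $r=|y|$ and with $\m$ replaced by Lebesgue measure divided by $|\mathbb S^{k-1}|$. For functions radial in $y$, the two definitions agree.

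\begin{proof}[Proof of Theorems \ref{thm:ext} and \ref{thm:main}]
\emph{Step 1: nonnegative functions.} Let $u\ge0$ be Lipschitz with compact support and $\sN(u)=1$. Let $u^*$ be its symmetric decreasing rearrangement in $y$, for each fixed $z$. The P\'olya-Szeg\H o and Hardy-Littlewood inequalities (see \cite{BS}) and Proposition \ref{prop:sharp} give
\begin{equation}\label{PS}
1+\Delta(u)\ge\sE(u^*)=(1+\Delta(u^*))\,\sN(u^*)^{p/q},\qquad\sN(u^*)\ge1,\qquad\Delta(u^*)\ge0 .
\end{equation}
In particular $\Delta\ge0$ on $D^{1,p}(\R^n)\setminus\{0\}$. So the elements of $\cM$ are extremal, and $\delta/S=(1+\Delta)^{1/p}-1$.

We claim that
\begin{equation}\label{key}
\Delta(u)\ge c\,\eps H(u).
\end{equation}
We may assume $\Delta(u)\le1$. Then \eqref{PS} and Lemma \ref{lem:global} give $\sN(u^*)-1\le C\Delta(u)$ and $\eps H(u^*)\le C\Delta(u)$. After a dilation and a translation in $z$, $v$ attains the supremum defining $H(u^*)$. Write $u=vF$ and $u^*=vF^*$. Then $\int F^*\de\nu\ge1-H(u^*)$, so
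\[
\int\Psi(F^*)\de\nu\le\sN(u^*)-1+qH(u^*).
\]
Let $b(s)=\frac{s-1}{s+1}$. For fixed $t>0$ and $z$, consider the positive function
\[
r\longmapsto\frac{t^{q-1}}r\bigl(q+\eps\,b(t/v(r,z))\bigr).
\]
It is decreasing, because $sb'(s)\le\frac12$ and $r|\partial_r\log v|\le\beta$, while $q+\eps b\ge p=\eps\beta$. So its integral in $y$ over $\{u>t\}$ is at most its integral over the ball $\{u^*>t\}$. Integrating in $t$ and $z$, we get
\[
\sN(u)+\eps\int B(F)\de\nu\le\sN(u^*)+\eps\int B(F^*)\de\nu,\qquad B(t)=\int_1^ts^{q-1}b(s)\de s\sim\Psi(t).
\]
Since $qH(u)\le\int\Psi(F)\de\nu$, this proves \eqref{key}. By density, it holds for all nonzero $u\ge0$.

\emph{Step 2: sign-changing functions.} Let $\sN(u)=1$. Changing the sign of $u$ if needed, assume $s=\sN(u_-)\le\frac12$. Then
\[
1+\Delta(u)=\sE(u_+)+\sE(u_-)\ge(1-s)^{p/q}+s^{p/q}\ge1+(2^{\eps/q}-1)s,
\]
so $\eps s\le C\Delta(u)$. We may assume that $v$ attains the supremum defining $H(|u|)$. Write $u=vF$. Since $|F|\le C(|F|^q+\Psi(|F|))$,
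\[
H(u)\le H(|u|)+2\int F_-\de\nu\le C\bigl(H(|u|)+s\bigr).
\]
As $\Delta(|u|)=\Delta(u)$, \eqref{key} holds for all nonzero $u\in D^{1,p}(\R^n)$.

If $\delta(u)=0$, then $H(u)=0$. The equality case of H\"older's inequality gives $u\in\cM$. This proves Theorem \ref{thm:ext}.

\emph{Step 3: the gradient distance.} Since $\dist(u)\le1$ and $\eps\sim1/n$, it suffices to prove \eqref{main} when $\Delta(u)\le c\eps$. Then $\Delta(u)\le1$ and $H(u)<1$. We may assume that $\sN(u)=1$ and $H(u)=1-\langle u,v\rangle$. The Euler-Lagrange equation of the extremal $v$ gives
\begin{equation}\label{breg}
\frac{\int\bigl(|Du|^p-|Dv|^p-p|Dv|^{p-2}Dv\cdot D(u-v)\bigr)}{\int|Dv|^p}=\Delta(u)+pH(u)\le Cn\,\Delta(u).
\end{equation}
By Lemma \ref{lem:vec}, the integrand is at least $c(|Du|+|Dv|)^{p-2}|D(u-v)|^2$. For $p\ge2$, the left side of \eqref{breg} is therefore at least $c\,\sE(u-v)$. For $p<2$, H\"older's inequality and $\sE(u)\le2$ show that it is at least $c\,\sE(u-v)^{2/p}$. Since $\sE(u)\ge1$ and $\Delta(u)\sim\delta(u)/S$, we obtain \eqref{main}. The optimality statements were proved in Remark \ref{rem:sharp}.
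\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:trace}]
Denote the dimension in the corollary by $d$. Starting from Lemma \ref{lem:global}, Steps 2 and 3 above apply without change on $\Omega$ for every real $a>0$. They give the analogue of \eqref{main} on $\cD$, with $n=d+a$ and a constant depending only on $p$.

Fix $u\in C_c^\infty(\overline\Omega)$ with nonzero trace, and let $a\downarrow0$. Then $\sN(u)$ tends to $\int_{\partial\Omega}|u|^q\big/\int_{\partial\Omega}v^q$, and $\sE(u)$ tends to its unweighted value. As $v$ is extremal for the trace inequality \cite{Na}, the relative deficit converges to the left side of the asserted inequality.

Choose extremals $V_a$ that realize the distance up to an error $o(1)$. Their amplitudes are bounded. Along a sequence, the other parameters either converge or leave every compact set. So $DV_a\to DV$ pointwise in $\Omega$, for some $V\in\cM_T\cup\{0\}$. Fatou's lemma gives the inequality for $u$, since $0$ lies in the closure of $\cM_T$. Density completes the proof.
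\end{proof}

\appendix
\section{A transport inequality}\label{app:tr}
The next lemma adapts the basic estimate of \cite{CNV} to the weight $r^a$ and the cost $\ell(\eta)=(\varsigma^2+|\eta|^2)^{p'/2}$, where $\varsigma>0$.

\begin{lemma}\label{lem:transport}
Let $u_1,u_2\in\cD$ be nonnegative and locally Lipschitz on $\overline\Omega$, and let them tend to zero at infinity. Suppose that the measures $u_i^{p^*}\m$ have equal positive mass and finite moments of order $p'$. Let $\kappa_1,\kappa_2>0$ and $b\in\R^d$. Then the optimal coupling of these measures for the cost $\ell(\kappa_1x-\kappa_2x'+b)$ is unique and is induced by a map $x'=T(x)$, and
\[
n\int u_2^q\de\m\le-\int T\cdot D(u_1^q)\de\m .
\]
\end{lemma}
\begin{proof}
We use the following results of Gangbo and McCann \cite{GM}. They apply to the cost $\ell(x-x')$ because $\ell$ is smooth, radial, strictly convex and superlinear. The optimal coupling of two absolutely continuous measures with finite cost is unique. It is induced by an a.e. injective map $T=x-D\ell^*(D\phi)$. The potential $\phi$ is finite almost everywhere for the first measure, and it is locally semiconcave in the interior of the convex hull of the set where it is finite. Finally, $\ell(\cdot-T(x))-\phi$ attains its minimum at $x$.

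Our cost reduces to this one by dilations and a translation, which only multiply $DT$ by a positive number. The potential is locally semiconcave on the open set $O=\{u_1>0\}\cap\Omega$. By Alexandrov's theorem, $DT$ exists a.e. in $O$ in the approximate sense. It is a positive multiple of $D^2\ell^*(D^2\ell-D^2\phi)$, the product of a positive definite and a positive semidefinite matrix. So its eigenvalues are nonnegative.

The area formula \cite[Lemma 5.5.3]{AGS} gives $u_1^{p^*}=u_2(T)^{p^*}(T_r/r)^a\det DT$ a.e. in $O$. By the weighted arithmetic-geometric mean inequality,
\begin{equation}\label{amgm}
n\int u_2^q\de\m=n\int u_1^q\bigl((T_r/r)^a\det DT\bigr)^{1/n}\de\m\le\int u_1^q\bigl(\tr DT+aT_r/r\bigr)\de\m .
\end{equation}

Mollify $\phi$. The corresponding maps are locally bounded on $O$, and their divergences are locally bounded below, uniformly in the mollification. The maps and their divergences converge a.e. to $T$ and $\tr DT$. By Fatou's lemma,
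\[
\int f\tr DT\de x\le-\int T\cdot Df\de x
\]
for every Lipschitz $f\ge0$ with compact support in $O$. Take $f=\chi(r)(u_1-s)_+^qr^a$, where $s>0$ and $\chi$ is a nondecreasing cutoff vanishing near $0$. Since $\chi'T_r\ge0$,
\[
\int\chi\,(u_1-s)_+^q\bigl(\tr DT+aT_r/r\bigr)\de\m\le-\int\chi\,T\cdot D(u_1-s)_+^q\de\m .
\]
Let $\chi\uparrow1$ and $s\downarrow0$. The left side converges monotonically. The right side converges because $u_1^{q-1}|Du_1||T|\in L^1(\m)$ by H\"older's inequality. Together with \eqref{amgm}, this proves the lemma.
\end{proof}

\section{Some useful inequalities}\label{app:ineq}
\begin{lemma}\label{lem:vec}
For all vectors $\zeta$ and $\eta$,
\[
|\zeta+\eta|^p-|\zeta|^p-p|\zeta|^{p-2}\zeta\cdot\eta\sim(|\zeta|+|\eta|)^{p-2}|\eta|^2 .
\]
In particular, $\Phi(t,\eta)\sim(t+|\eta|)^{p-2}|\eta|^2$. Moreover, there is $m=m(p)\ge p$ such that $\Phi(t,\lambda\eta)\le\lambda^m\Phi(t,\eta)$ for all $\lambda\ge1$.
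\end{lemma}
\begin{proof}
The first estimate is standard (compare \cite[Lemma 2.1]{FZ}). It follows from Taylor's formula and homogeneity. Its constants depend only on $p$, because only the plane spanned by $\zeta$ and $\eta$ is involved. By convexity in $\eta$,
\[
\eta\cdot D_\eta\Phi(t,\eta)\le\Phi(t,2\eta)-\Phi(t,\eta)\le m\,\Phi(t,\eta).
\]
Integrating along rays gives the last assertion.
\end{proof}

\begin{lemma}[Bakry-\'Emery gradient estimate; see {\cite[Chapter 3]{Wa}} and {\cite[Section 4.7]{BGL}}]\label{lem:BE}
Consider a compact Riemannian manifold with nonnegative Ricci curvature, smooth convex boundary, and a smooth positive log-concave density. The Neumann semigroup $P_s$ of its weighted Laplacian satisfies
\[
\|P_sf\|_\infty\le\|f\|_\infty,\qquad\|\nabla P_sf\|_\infty\le(2s)^{-1/2}\|f\|_\infty,\qquad s>0 .
\]
\end{lemma}

\end{document}
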